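\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\e{\epsilon}

\begin{document}

\begin{center}
{\Large \bf Spectator effects in inclusive decays of heavy baryons beyond the leading-log approximation}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The relations between spectator effects in decays of charmed and $b$ baryons are extended to the next-to-leading-log order. The missing ingredient, the two-loop anomalous dimension matrix of the four-quark operators in the static limit, is found in closed form for the flavor-nonsinglet operators and for the spin-independent flavor-singlet ones. The latter result also gives the two-loop renormalization of the Darwin operator. It is shown that the cancellation which suppresses the flavor-singlet shift of the $b$ baryon decay rates in the leading order does not persist in the next one. The shift nevertheless stays small, of order $10^{-3}$ of that for charmed baryons, because of a compensation between the light-quark, charmed-quark and Darwin terms.
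\end{abstract}

\section{Introduction}

The lifetimes of hadrons with the same heavy quark $Q$ depend on the light spectators mainly through four-quark operators, which enter the heavy quark expansion in the order $m_Q^{-3}$ \cite{sv,ns}. Their matrix elements over baryons are still taken mostly from quark models or sum rules. Voloshin \cite{mv2,mv} proposed to eliminate them instead, by relating the $b$ baryons $(\Lambda_b,\Xi_b^0,\Xi_b^-)$ to the charmed ones. The central result of Ref.~\cite{mv} is that in the leading-log order (LLO) the average, flavor-singlet, shift of the decay rates of these $b$ baryons is only 0.0025 of the corresponding shift for charm. Since the smallness comes from a cancellation, it was left open there whether the next-to-leading-log order (NLLO) changes this conclusion.

Much of what is needed for an answer has appeared since. The coefficients of the four-quark operators are known with the $O(\alpha_s)$ corrections \cite{cflm,flmt,bbgln}, and so is the leading coefficient of the Darwin operator \cite{lpr,mmp}, which is equivalent to a flavor-singlet four-quark term of order $\alpha_s$. For flavor-nonsinglet operators defined in full QCD even the $O(\alpha_s^2)$ corrections are now available \cite{mnrs}. However, a comparison of charm with bottom has to be made in the static theory, and requires there the two-loop `hybrid' anomalous dimensions. Their absence was pointed out in Refs.~\cite{bkpr,flmt}, and the latest analysis of $b$ baryons \cite{lpr26} still uses one-loop evolution. Two pieces are known. Pirjol and Uraltsev \cite{pu} found the two-loop renormalization of the color-singlet operators. Moreno \cite{moreno} inferred, from a cancellation of poles in semileptonic decays, the two-loop mixing of one combination of four-quark operators into the Darwin term.

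The present paper supplies the color-octet entries, both nonsinglet and singlet, and thus completes the matrix needed for these baryons. The results are given by eqs.~(\ref{gen}), (\ref{gns}) and (\ref{gs}). They lead to the NLLO formula (\ref{sb}) for the flavor-singlet shift. It turns out that the corrections to the result of Ref.~\cite{mv} are individually larger than that result itself, but largely compensate each other.

Section 2 collects the coefficients at the scale $m_Q$. The nonsinglet anomalous dimensions are derived in Section 3, and the singlet one in Section 4. In Section 5 they are applied to the decay rates, and Section 6 describes the limits of this application.

\section{Spectator dependent terms in the next-to-leading order}

The light component of the discussed baryons has spin zero. Thus for each flavor $q$ only two operators contribute,
\beq
O_1^q=(\bar h h)(\bar q\,\hat v\, q)~,\qquad O_8^q=(\bar h\, t^a h)(\bar q\,\hat v\, t^a q)~,
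\eeq
where $h$ is the static field, $v$ is its velocity, and $\hat v=\gamma_\mu v_\mu$. The sums over the active flavors are denoted as $O_{1,8}^S$. With the nonrelativistic normalization of states the contribution to a decay rate is
\beq
\delta\Gamma=K_Q\sum_q c^q\cdot\langle O^q\rangle~,\qquad
K_b={G_F^2|V_{cb}|^2m_b^2\over 2\pi}~,\quad K_c={G_F^2m_c^2\over 2\pi}~,
\eeq
where $c^q=(c_1^q,c_8^q)$ and $m_Q$ is the pole mass. As in Ref.~\cite{mv}, the penguin terms in the weak interaction and the powers of $m_c^2/m_b^2$ are neglected unless stated otherwise. The $\tau$ mass is neglected as well.

Each quark line in the final state generates a term in $c^q$. The antiquark gives the weak scattering term $W$. The quark from the virtual $W$ boson gives the interference term $I^-$, and the quark into which $Q$ turns gives $I^+$. Adding the coefficients of the $V-A$ and $V+A$ heavy currents in eqs.~(23) and (25)--(27) of Ref.~\cite{cflm}, one has at $\mu=m_Q$
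\begin{align}
W_1&=(C_1^2+C_2^2)\Big[1+a\,\tfrac{68-16\pi^2}{9}\Big]+2C_1C_2\Big[\tfrac13-a\,\tfrac{448+32\pi^2}{27}\Big]~,\nonumber\\
W_8&=-(C_1^2+C_2^2)\,a\Big(43+\tfrac{4\pi^2}{3}\Big)+2C_1C_2\Big[2-a\,\tfrac{158+28\pi^2}{9}\Big]~,\nonumber\\
I^-_1&=-C_1^2\Big(\tfrac12+\tfrac{110}{27}a\Big)-2C_1C_2\Big(\tfrac16-\tfrac{394}{81}a\Big)-C_2^2\Big[\tfrac12+a\,\tfrac{140-24\pi^2}{27}\Big]~,\nonumber\\
I^-_8&=-C_1^2\Big(3-\tfrac{230}{9}a\Big)-2C_1C_2\Big(1-\tfrac{671}{27}a\Big)+C_2^2\,a\,\tfrac{89-4\pi^2}{6}~.
\label{wi}
\end{align}
Here $a=\alpha_s/4\pi$, and $C_{2,1}=(C_+\pm C_-)/2$ are the coefficients of the nonleptonic interaction in the NDR scheme \cite{bbl}. This scheme respects the Fierz symmetry, so $I^+$ follows from $I^-$ by $C_1\leftrightarrow C_2$. In the $C_1^2$ part of $I^-$ the internal quark pair is colorless. Dividing this part by $3(1+\alpha_s/\pi)$ therefore gives the semileptonic term for one lepton flavor:
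\beq
I^\ell=\Big(-\tfrac16-\tfrac{56}{81}a\,,\ -1+\tfrac{338}{27}a\Big)~.
\eeq

The Darwin term in the rate is $K_Q\,C_D\,\rho_D^3/96\pi^2$, and by the equation of motion $\rho_D^3=-8\pi^2a\,\langle O_8^S\rangle$. It thus adds to each $c^q$ the same vector $P=(0,-aC_D/12)$. For three massless quarks Ref.~\cite{lpr} gives
\[
C_D=3(C_1^2+C_2^2)\cdot 6+2C_1C_2\cdot(-34/3)~,
\]
but in a Fierz-transposed basis. There the quark loop of the $V-A$ operator is proportional to $\ln(\mu^2/m_q^2)-1$, while in the present basis the constant is absent. Removing it adds $16/3$ for each interference line and $-16$ for the weak scattering line, which is present only in the $C_1C_2$ term. So $6\to34/3$ and $-34/3\to-50/3$, and one finds per decay channel
\beq
P_8^{nl}=-a\Big[\tfrac{17}{6}(C_1^2+C_2^2)-\tfrac{25}{9}C_1C_2\Big]~,\qquad P_8^\ell=-\tfrac{17}{18}\,a~.
\eeq
The terms of dimension five are understood to be defined with the full QCD field at $\mu=m_Q$, as in Ref.~\cite{lpr}. They are not included in $\delta\Gamma$.

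\section{Two-loop renormalization of the flavor-nonsinglet operators}

The $\overline{\rm MS}$ scheme in $d=4-2\e$ is used, with
\[
\mu\,dO/d\mu=-\gamma\,O~,\qquad \gamma=a\gamma^{(1)}+a^2\gamma^{(2)}~.
\]
The coefficient $\gamma^{(n)}$ is $-2n$ times the residue of the simple pole in $Z$, where $O_{bare}=ZO$. Gluons do not act on the heavy quark spin, so the basis $(\bar h\Gamma'h)(\bar q\Gamma q)$ needs no evanescent operators. This is also the basis of Ref.~\cite{cflm}. It takes no extra work to treat both the time component of the light current ($\sigma=+1$) and its spatial components ($\sigma=-1$), for which $\hat v\Gamma\hat v=\sigma\Gamma$. An anticommuting $\gamma_5$ changes nothing.

Label the static legs 1, 2 and the light legs 3, 4. Let $T_i$ be their color generators, $\sum T_i=0$, and define $t_{ij}=-T_i\cdot T_j$ and $r=(T_1+T_2)^2$. Thus $r=0$ on $O_1$ and $r=C_A$ on $O_8$. Color conservation gives, for $q=3,4$,
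\beq
t_{1q}+t_{2q}=r/2~,\qquad t\equiv t_{34}=C_F-r/2~,\qquad t_{1q}-t_{2q}=\pm M~,
\eeq
where, by the anticommutator of the SU($N$) generators,
\beq
M\,O_1=2\,O_8~,\qquad M\,O_8={N^2-1\over 2N^2}\,O_1+{N^2-4\over 2N}\,O_8~.
\eeq
The one-loop result is $\gamma^{(1)}=-3r$. The two-loop graphs are sorted below by the legs that they connect, in the Feynman gauge.

Several groups do not contribute. Graphs connecting all four legs are products of one-loop factors, and have no simple pole after subtractions. By the eikonal identity the same holds for the color-symmetric part of graphs where two gluons go from one static line to two different legs. The structures $f^{abc}T_i^aT_j^bT_k^c$ cancel in pairs. Indeed, their coefficients are equal for the legs $(1,2,3)$ and $(1,2,4)$. They are also equal for $(1,3,4)$ and $(2,3,4)$, since the poles are even in $v$. Each pair then vanishes by color conservation.

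The graphs with one or two legs are the same as for heavy baryon currents, and were calculated with general color factors by Groote, K\"orner and Yakovlev \cite{gky}.\footnote{The intermediate eqs.~(38) and (42) in the arXiv version of Ref.~\cite{gky} do not add up to the final eq.~(43) there. The light-light term is taken here without the $v$-dependent piece, which such graphs cannot contain. The three-leg term is recalculated below.} The light fields, the light-light vertex, and each heavy-light pair give respectively
\begin{align}
&C_F\,(17C_A-4T_Fn_f-3C_F)~,\qquad t\,(3t-17C_A+4T_Fn_f)~,\nonumber\\
&A\,t_{hq}^2-\Big(4-\tfrac{2\pi^2}{3}\Big)C_A\,t_{hq}~,\qquad A=4-\tfrac{8\pi^2}{3}~.
\label{two}
\end{align}
The exchanges between the two static lines are linear in $t_{12}$ by exponentiation, and at $r=0$ they cancel the renormalization of the static fields. Together with the latter they hence give the static field anomalous dimension \cite{gky} with $C_F$ replaced by $r$:
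\beq
r\,\Big(-\tfrac{38}{3}C_A+\tfrac{16}{3}T_Fn_f\Big)~.
\label{hh}
\eeq

Two groups with three legs remain. In the first, one light leg exchanges a gluon with each static line. This gives $B\,\{t_{1q},t_{2q}\}$ with a number $B$, which can be fixed in an abelian theory. For $t_{1q}=-t_{2q}=\zeta$ the two lines form one Coulomb center, and the terms with two exchanges add up to $(2A-2B)\zeta^2a^2$. At a small distance $R$ the Dirac wave function in this field behaves as $R^{\sqrt{1-\zeta^2\alpha_s^2}-1}$, which corresponds to $\gamma=-\zeta^2\alpha_s^2/2=-8\pi^2\zeta^2a^2$ (cf.\ Refs.~\cite{pu,hp}). Thus $B=A+4\pi^2$. All graphs with two gluons between a light leg and the static lines then combine into
\beq
\sum_{q=3,4}\Big[A\,(t_{1q}+t_{2q})^2+4\pi^2\{t_{1q},t_{2q}\}\Big]={A\,r^2\over2}+\pi^2\,(r^2-4M^2)~,
\label{coul}
\eeq
which replaces the $A$ terms in eq.~(\ref{two}).

In the second group one gluon joins the light legs. Another, with momentum $k$, goes from a static line to a light leg, either inside or outside the first one. In Euclidean notation, with $\int_l=16\pi^2\int d^dl/(2\pi)^d$ and $k^2=1$, the two subintegrals are
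\beq
X_1=\int_l{\gamma_\alpha\hat l\,\Gamma(\hat l+\hat k)\hat v\,\hat l\gamma_\alpha\over l^6(l+k)^2}~,\qquad
X_2=\int_l{\gamma_\alpha\hat l\,\Gamma(\hat l+\hat k)\gamma_\alpha\hat k\hat v\over l^4(l+k)^2}~.
\eeq
They follow from
\begin{align*}
\int_l{l_\mu l_\nu\over l^6(l+k)^2}&={k_\mu k_\nu\over2}-\Big({1\over d\e}+{1\over8}\Big)\delta_{\mu\nu}~,\\
\int_l{l_\mu l_\nu l_\rho\over l^6(l+k)^2}&=-{k_\mu k_\nu k_\rho\over4}-{\delta_{\mu\nu}k_\rho+2~{\rm perm.}\over8}~,\\
\int_l{l_\mu(l+k)_\nu\over l^4(l+k)^2}&=-{k_\mu k_\nu\over2}+\Big({1\over d\e}+{3\over8}\Big)\delta_{\mu\nu}~.
\end{align*}
The static propagator is $1/k_v$ with $k_v=k\cdot v$. Its $\delta$-function part drops out, since the $X_i$ are odd in $k$. The needed angular averages are
\[
\langle k_\mu/k_v\rangle=v_\mu~,\qquad
\langle k_\mu k_\nu k_\rho/k_v\rangle=\tfrac14(\delta_{\mu\nu}v_\rho+2~{\rm perm.})-\tfrac12v_\mu v_\nu v_\rho~,
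\]
and they give
\beq
\Big\langle{X_1\over k_v}\Big\rangle=-\Big[{(d-2)^2\over d\e}+1\Big]\Gamma~,\qquad
\Big\langle{X_2\over k_v}\Big\rangle=\Big[{(d-2)^2\over d\e}+{3\over2}+\sigma\Big]\Gamma~.
\eeq
The pole is infrared in $X_1$ and ultraviolet in $X_2$. The two cancel in the sum, and so do the simple poles of their subtraction terms. The integral over $|k|$ supplies $1/2\e$. Summed over the legs, this group therefore adds to $\gamma^{(2)}$
\beq
-(1+2\sigma)\,r\,t~.
\label{hll}
\eeq

The sum of eqs.~(\ref{two})--(\ref{coul}) and (\ref{hll}) is the general nonsinglet result:
\begin{align}
\gamma^{(2)}={}&r\Big[\Big({13\over4}+\sigma\Big)r-(4+2\sigma)\,C_F-{49\over6}C_A+{10\over3}T_Fn_f\Big]\nonumber\\
&+\pi^2\Big[{2\over3}\,r\,C_A-{r^2\over3}-4M^2\Big]~.
\label{gen}
\end{align}
For $N=3$ and the operators $(O_1,O_8)$ it reads
\beq
\gamma^{(1)}_{NS}=\begin{pmatrix}0&0\\0&-9\end{pmatrix},\qquad
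\gamma^{(2)}_{NS}=\begin{pmatrix}-\frac{32}{9}\pi^2&-\frac{20}{3}\pi^2\\[4pt]
-\frac{40}{27}\pi^2&\ -\frac{237}{4}-\frac{10}{3}\pi^2+5n_f\end{pmatrix}.
\label{gns}
\eeq
The first row describes the color-singlet operator treated in Ref.~\cite{pu}. For the spin-dependent operators, which matter in mesons, the only change is $237\to245$.

The construction can be tested on other operators. Setting $r=4/3$ and dropping the term $\pi^2(r^2-4M^2)$ reproduces the baryon current results (45) and (46) of Ref.~\cite{gky}, which checks eq.~(\ref{hll}).

The static $\Delta B=2$ operator has $r=10/3$, $M^2=2$ and a scalar light pair. For it Ref.~\cite{gky} gives the light-light term $t(24C_F-24t-\frac{148}{3}C_A+\frac{32}{3}T_Fn_f)$ and no term like (\ref{hll}). One then finds
\[
\gamma^{(2)}=-\tfrac{412}{9}-\tfrac{136}{27}\pi^2+\tfrac{40}{9}n_f~.
\]
The two published values \cite{gim,gmp} disagree with each other. The scheme-independent $\pi^2$ term found here coincides with that of the later one \cite{gmp}. The rational terms coincide with those of Ref.~\cite{gim} up to $4\beta_0$, where $\beta_0=11-\frac23n_f$, as allowed by a change of scheme. The rational term of Ref.~\cite{gmp}, extracted there indirectly, differs from both by 8 in addition to a multiple of $\beta_0$. The origin of that remainder is not traced here.

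\section{Flavor-singlet operators and the Darwin term}

For singlet operators there are also graphs where the light fields of the operator close into a loop. With $O_1^S$ such a loop needs three gluons and does not contribute at two loops. With $O_8^S$ the color-symmetric structures either vanish by the Furry theorem, or multiply an antisymmetrized product of $\hat v,\hat k,\hat v$, which is zero. Thus the static lines act as one adjoint line, and only the element $\gamma_{88}$ acquires an addition $\delta\gamma$.

In the background Feynman gauge \cite{abbott} two counterterms appear. One is $O_8^S$, and the other is the Darwin operator ${\cal D}$, normalized so that the equation of motion is ${\cal D}=-g^2O_8^S$. Write the two-loop divergence, with subdivergences subtracted, as $a^2T_Fn_f\,(Z_A{\cal D}/g^2+Z_qO_8^S)$. If $z_A$ and $z_q$ are the residues of the simple poles, then
\beq
\delta\gamma^{(2)}=4T_Fn_f\,(z_A-z_q)~.
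\label{dg}
\eeq
The background gluon is chosen to have polarization $v$ and momentum $q$, with $q\cdot v=0$ and $q^2=\mu^2=1$. Graphs where it is attached to the static line do not depend on $q$, and do not contribute to ${\cal D}$.

The quark loop with two vertices is $(k^2\delta_{\mu\nu}-k_\mu k_\nu)\,\Pi(k^2)$, where
\[
\Pi(k^2)=\tfrac43\Big({1\over\e}+{5\over3}\Big)(k^2)^{-\e}~.
\]
Its pole gives $\delta\gamma^{(1)}=\frac83T_Fn_f$. When this loop is a subgraph, let $J$ be the remaining integral with $\Pi$ replaced by $(k^2)^{-\lambda}$. If $J=(j_0+j_\e\e+j_\lambda\lambda)/(\e+\lambda)$, subtracting the $\lambda=0$ counterterm from the graph with $\lambda=\e$ leaves
\beq
{2\over3}\Big[-{j_0\over\e^2}+{1\over\e}\Big({5\over3}j_0+j_\lambda-j_\e\Big)\Big]~.
\label{sub}
\eeq
There are five nonvanishing classes of graphs. In what follows $p=k+q$.

{\it (a) A gluon inside the quark loop, with the background attached to the loop.} These are the graphs of the two-loop photon polarization, whose subtracted sum is $2/\e$. The one-loop graph with one propagator multiplied by $(l^2)^{-\lambda}$ equals $\frac43(1+\frac53\e+\frac43\lambda)/(\e+\lambda)$. A self-energy insertion is $-(1/\e+1)(l^2)^{-\e}$, so the two self-energy graphs give $4/(3\e^2)-8/(9\e)$. The rest of $2/\e$ is the vertex graph, whose color factor is $C_F-C_A/2$ instead of $C_F$. Hence
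\beq
Z_a={2C_F\over\e}+C_A\Big({2\over3\e^2}-{13\over9\e}\Big)~.
\eeq

{\it (b) The same, with the background attached to the gluon.} The $n_f$ part of the two-loop background self-energy is $Z_a+2Z_b+Z'$, where in $Z'$ both external legs are on the gluon line. By the two-loop beta function this sum equals $(2C_F+\frac{10}{3}C_A)/\e$. For $Z'$ the background vertices give
\[
J=C_A\int_k{(k^2)^{-\lambda}\over k^2p^2}\Big[4(d-1)k_v^2+8-4\,{k_v^2+(k\cdot q)^2\over k^2}\Big]
=C_A\,{5+8\e+\frac{19}{6}\lambda\over\e+\lambda}~.
\]
By eq.~(\ref{sub}), $Z'=C_A[-10/(3\e^2)+7/(3\e)]$, and therefore
\beq
Z_b=C_A\Big({4\over3\e^2}+{11\over9\e}\Big)~.
\eeq

{\it (c) A gluon from the loop to the static line, with the background attached to the loop.} This graph is $-C_A\int_kT/(k_vk^2)$, where $T$ is the quark triangle with three vertices $\hat v$:
\begin{align}
T={}&\int_l{{\rm tr}\,[\hat v(\hat l+\hat p)\hat v(\hat l+\hat k)\hat v\,\hat l\,]\over l^2(l+p)^2(l+k)^2}
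=4k_v\int_0^1\!\eta\,d\eta\int_0^1\!d\xi\,\Big\{(1-\e)(3\eta-2)\,{\Gamma(\e)\over F^{\e}}\nonumber\\
&+\eta\big[\bar\eta^2(3K^2-4k_v^2)+2\bar\eta(1-2\xi)\,q\cdot K-\xi\bar\xi\,\big]{\Gamma(1+\e)\over F^{1+\e}}\Big\}~.
\end{align}
Here $K=k+\xi q$, $F=\eta\bar\eta K^2+\eta\xi\bar\xi$, $\bar\eta=1-\eta$ and $\bar\xi=1-\xi$. The triangle is finite, since $\int\eta(3\eta-2)d\eta=0$, and its factor $k_v$ cancels the static propagator. Now expand $1/k^2=1/(K-\xi q)^2$ in $\xi q$ at large $K$. Only the terms up to the second order produce poles. In $\int_kT/(k_vk^2)$ the zeroth order gives
\[
4\Gamma(2\e-1)\int_0^1\!d\xi\,(\xi\bar\xi)^{1-2\e}\int_0^1\!d\eta\,\eta^{1-\e}\bar\eta^{\,\e-1}\Big({2-3\e\over1-\e}-{4\bar\eta\over d}\Big)
=-{2\over3\e^2}-{43\over18\e}~.
\]
The first order, combined with the $q\cdot K$ term, gives $-1/(6\e)$. In the second order only the $k_v^2$ term survives the angular averaging, and gives $1/(27\e)$. The graph is thus $C_A[2/(3\e^2)+68/(27\e)]$. Its only subdivergence is at the vertex of the operator. Subtracting $C_A\Pi(1)/\e$ leaves
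\beq
Z_c=C_A\Big(-{2\over3\e^2}+{8\over27\e}\Big)~.
\eeq

{\it (d) The same, with the background attached to the gluon.} The background vertex turns $v$ into $2k_vv+2q$. After the transverse projection the static propagator again cancels, and
\[
J=-2C_A\int_p{(p^2)^{-\lambda}\over(p-q)^2}\Big[1-{p_v^2+p\cdot q\over p^2}\Big]
=C_A\,{\frac56+\frac{14}{9}\e+\frac{43}{36}\lambda\over\e+\lambda}~,
\]
so that
\beq
Z_d=C_A\Big(-{5\over9\e^2}+{37\over54\e}\Big)~.
\eeq

{\it (e) Two gluons from the loop to an external light quark.} The external momenta can be set to zero, with a lower cutoff on $k$. The external line, carrying the current $j_\mu$, enters through $R_{\mu\nu}=(k_\mu j_\nu+k_\nu j_\mu-\delta_{\mu\nu}\,k\cdot j)/k^2$. By the Ward identity the triangle is a derivative of the two-point loop:
\begin{align*}
J\,j_v&=-{C_A\over2}\int_k{R_{\mu\nu}\over k^4}\;v_\rho{\partial\over\partial k_\rho}\Big[(k^2\delta_{\mu\nu}-k_\mu k_\nu)(k^2)^{-\lambda}\Big]\\
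&=C_A\,{(d-1)(2-\lambda)\over d}\,{1+\e\over\e+\lambda}\,j_v~.
\end{align*}
Thus $(j_0,j_\e,j_\lambda)=C_A(\frac32,\frac54,-\frac34)$ and
\beq
Z_q=C_A\Big(-{1\over\e^2}+{1\over3\e}\Big)~.
\eeq

In the remaining graphs one of the two gluons on the external line comes from the static line. They are proportional to the angular average of $(k_vj_v-k\cdot j)/k_v$, which is zero.

Adding the four gluonic classes gives $z_A=2C_F+\frac{41}{54}C_A$, while $z_q=\frac13C_A$. Equation (\ref{dg}) then yields
\beq
\delta\gamma^{(2)}=T_Fn_f\Big(8C_F+{46\over27}C_A\Big)~.
\eeq
For $N=3$ the singlet matrix therefore differs from eq.~(\ref{gns}) only in the elements
\beq
\gamma^{(1)}_{S,88}=-9+{4\over3}n_f~,\qquad
\gamma^{(2)}_{S,88}=-{237\over4}-{10\over3}\pi^2+{116\over9}n_f~.
\label{gs}
\eeq
Since ${\cal D}=-g^2O_8^S$, adding $2\beta_0a+2\beta_1a^2$, with $\beta_1=102-\frac{38}{3}n_f$, gives the diagonal anomalous dimension of the Darwin operator:
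\beq
\gamma_{\cal D}=13\,a+\Big({579\over4}-{10\over3}\pi^2-{112\over9}n_f\Big)a^2~.
\eeq
This operator also mixes with $-g^2O_1^S$, with the coefficient $-\frac{40}{27}\pi^2a^2$.

The calculation passes three checks. First, the double poles in $Z_A-Z_q$ add up to $\frac{16}{9}C_A$. The renormalization of the coupling and of the static line in the one-loop graph adds $-\frac{44}{9}C_A$ and $-\frac43C_A$. The total, $-\frac{40}{9}C_A$, is the value required by the renormalization group. Second, a direct evaluation of class (b) from the quark triangle, without using the beta function, gives the same $Z_b$. Third, classes (c) and (d) can be recalculated with a polarization orthogonal to $v$ and $q\cdot v\neq0$. Their simple poles then change to $\frac{11}{27}$ and $\frac{31}{54}$, and the sum remains $\frac{53}{54}$, as gauge invariance demands.

\section{Shifts of the decay rates in the next-to-leading-log order}

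The evolution equation is solved by $O_i(m_b)=U_{ij}O_j(m_c)$ with
\beq
U_{ij}=\kappa^{d_i}\delta_{ij}+G_{ij}\,{a_c\kappa^{d_i}-a_b\kappa^{d_j}\over1+d_i-d_j}~,\qquad
G=-{\gamma^{(2)}\over2\beta_0}+{\beta_1\gamma^{(1)}\over2\beta_0^2}~,
\eeq
where $a_Q=a(m_Q)$, $\kappa=a_c/a_b$, $d_i=-\gamma^{(1)}_{ii}/2\beta_0$ and $n_f=4$. At $\mu=m_c$ the operators with charmed quarks drop out with no $O(a)$ remainder, because their loop is proportional to $\ln(\mu^2/m_c^2)$.

The numerical inputs are $m_b=4.8$~GeV, $m_c=1.4$~GeV, $\alpha_s(m_b)=0.216$, $\alpha_s(m_c)=0.36$, $|V_{cb}|=0.0415$ and $\cos^2\theta_c=0.95$. Then $K_c=64.5~ps^{-1}{\rm GeV}^{-3}$, $K_b/K_c=0.0202$, and
\beq
U_{NS}=\begin{pmatrix}1.024&0.051\\0.012&1.333\end{pmatrix},\qquad
U_S=\begin{pmatrix}1.024&0.048\\0.011&1.133\end{pmatrix}.
\eeq
The coefficients of Section 2 are listed in Table 1.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cc}
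&$Q=b$&$Q=c$\\ \hline
$(C_1,C_2)$&$(-0.175,\ 1.074)$&$(-0.375,\ 1.186)$\\
$W$&$(1.038,\ -1.583)$&$(1.529,\ -3.038)$\\
$I^-$&$(-0.492,\ 0.301)$&$(-0.621,\ 0.270)$\\
$I^+$&$(-0.640,\ -2.734)$&$(-0.899,\ -2.901)$\\
$I^\ell$&$(-0.179,\ -0.785)$&$(-0.186,\ -0.641)$\\
$P_8^{nl}$&$-0.067$&$-0.161$
\end{tabular}
\caption{The coefficients at $\mu=m_Q$. Products are not re-expanded in $a$.}
\end{center}
\end{table}

Consider first the flavor-singlet shift. In the limits of SU(3) and heavy quark symmetry it is determined for both baryon triplets by the same vector $X=\langle O^u+O^d+O^s\rangle$ at $\mu=m_c$. For the dominant nonleptonic decays of charm
\beq
\delta\overline\Gamma_c=K_c\cos^4\theta_c\,S^c\cdot X~,\qquad
S^c=\tfrac13(W+I^-+I^+)+P^{nl}=(0.003,\,-2.05)~.
\eeq

In $b$ decays the coefficients at $\mu=m_b$, apart from the common term $P^b=2P^{nl}+3P^\ell$, are $W$ for the $u$ quark, $I^-$ for $d$ and $s$, and $W+2I^++3I^\ell$ for $c$. Their average over the four flavors evolves with $U_S$, and the deviations from it evolve with $U_{NS}$. Hence $\delta\overline\Gamma_b=K_b\,S^b\cdot X$, where
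\beq
S^b=(W+2I^-)\,{U_{NS}+3U_S\over12}+P^b\,U_S+(W+2I^++3I^\ell)\,{U_S-U_{NS}\over4}~.
\label{sb}
\eeq
This is the NLLO formula for the shift. Its three terms give
\beq
S^b_8=-0.386-0.206+0.471\approx-0.12~,\qquad S_1^b\approx0.016~.
\label{sbn}
\eeq

The result of Ref.~\cite{mv} corresponds to the first term without its $O(a)$ corrections. There $\frac13(W+2I^-)=(0,-2C_1^2)$, and the large factor $C_2^2$ is absent. With the LLO value $C_1=-0.25$ this gives $S_8^b\approx-0.14$. Equation (\ref{wi}) shows that $C_2^2$ returns in the next order, with the large coefficient $-\frac89(5+\pi^2)\,a$. So the enhancement suspected in Ref.~\cite{mv} does occur, and the Darwin term has the same sign.

The last term in eq.~(\ref{sb}), which compensates them, is absent in Ref.~\cite{mv}, although it starts in the LLO. It sums the `intrinsic charm' logarithms of $m_b/m_c$, familiar from semileptonic decays \cite{bfl}, and here it does so with the next-to-leading accuracy.

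The effects of the charmed quark mass on these terms appear to be moderate. The mass-dependent coefficients in Table 1 of Ref.~\cite{flmt} become, after the Fierz transformation to the present basis,
\beq
c^u=(0.956,-1.358)~,\quad c^d=(-0.464,0.247)~,\quad c^s=(-0.408,0.193)~.
\label{mass}
\eeq
Their average is $(0.028,-0.306)$, against $(0.018,-0.327)$ in the massless limit. The coefficient of $3C_2^2$ in $C_D$ \cite{lpr}, summed over the $c\bar ud$ and $c\bar cs$ channels, is $-16.2$, against $-16.8$ from its small-mass asymptotic form. Allowing 25\% for each term in eq.~(\ref{sbn}), in quadrature, gives $S_8^b=-0.12\pm0.16$. This error is an estimate rather than a bound. Eliminating $X_8$, one arrives at
\beq
\delta\overline\Gamma_b=(0.0013\pm0.0018)\;\delta\overline\Gamma_c+0.02~ps^{-1}\,{X_1\over{\rm GeV}^3}~.
\label{rbc}
\eeq

The splittings within the triplets depend on the vector $V$, the difference between the values of $\langle O^q\rangle$ for a valence and a non-valence flavor. For charm, with $Y=I^++2I^\ell$ and the common term $P$ omitted,
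\[
c^u=I^-~,\quad c^s=Y\cos^2\theta_c+W\sin^2\theta_c~,\quad c^d=W\cos^2\theta_c+Y\sin^2\theta_c~.
\]
Therefore
\begin{align}
\Delta_1&=\Gamma(\Xi_c^0)-\Gamma(\Lambda_c)=K_c\,(-0.511\,V_1-4.396\,V_8)~,\nonumber\\
\Delta_2&=\Gamma(\Lambda_c)-\Gamma(\Xi_c^+)=K_c\,(2.521\,V_1+1.030\,V_8)~.
\end{align}
The measured rates \cite{pdg} of $\Lambda_c$, $\Xi_c^+$ and $\Xi_c^0$ are 4.94, 2.21 and $6.65~ps^{-1}$, and they give $V=(0.020,-0.0084)$~GeV$^3$. In the notation of Ref.~\cite{mv} this is $x=-V_1=-0.020$~GeV$^3$ and $y=-V_1/3-2V_8=0.010$~GeV$^3$. The color antisymmetry $y=-x$ is thus violated by a factor of two at $\mu=m_c$ in the $\overline{\rm MS}$ scheme.

For the $b$ baryons $\Gamma(\Lambda_b)-\Gamma(\Xi_b^-)=K_b\,(c^u-c^s)\,U_{NS}V$. With eq.~(\ref{mass}) this becomes
\beq
\Gamma(\Lambda_b)-\Gamma(\Xi_b^-)=|V_{cb}|^2\,{m_b^2\over m_c^2}\,(0.61\,\Delta_1+0.67\,\Delta_2)\approx0.058~ps^{-1}~.
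\label{db}
\eeq
In the massless limit the two coefficients are 0.73 and 0.76, while in the LLO \cite{mv} they were 0.85 and 0.91. The data quoted in Ref.~\cite{lpr26} correspond to $0.049\pm0.008~ps^{-1}$. In the same way $\Gamma(\Lambda_b)-\Gamma(\Xi_b^0)\approx-0.002~ps^{-1}$.

The total dimension-six contribution to $\Gamma(\Lambda_b)$ is $\delta\overline\Gamma_b$ plus one third of the sum of these splittings, that is $\delta\overline\Gamma_b+0.019~ps^{-1}$. If the non-valence matrix elements are neglected, then $X=2V$ and $\delta\overline\Gamma_b\approx0.003~ps^{-1}$. The total is then about 3\% of $\Gamma(B_d)$. More conservatively, one can follow Ref.~\cite{mv} and require only that $|\delta\overline\Gamma_c|$ not exceed the average total rate of the charmed baryons, $4.6~ps^{-1}$. With $X_1$ of order $2V_1$, eq.~(\ref{rbc}) then limits $\delta\overline\Gamma_b$ to about $0.015~ps^{-1}$, and the total to about 5\%.

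\section{Discussion}

The anomalous dimensions (\ref{gen}) and (\ref{gs}) involve no assumptions about hadrons. They can be used for the evolution of any lattice, sum rule or model matrix elements defined in the static theory, and eq.~(\ref{gen}) applies to mesons as well. Between $m_c$ and $m_b$ the two-loop terms change the entries of $U$ by 0.01 to 0.05. For color-antisymmetric matrix elements at the lower scale they nearly cancel in $\Gamma(\Lambda_b)-\Gamma(\Xi_b^-)$, leaving less than 1\%. This justifies the one-loop evolution used for that quantity in Ref.~\cite{lpr26}.

The numerical relations (\ref{rbc}) and (\ref{db}) are less secure. They neglect the breaking of flavor SU(3), the penguin terms of the weak interaction, and the operators of dimension seven \cite{gop,liu}. The latter can be large for charm, and there is no reason for them to share the compensation in eq.~(\ref{sbn}). The agreement of eq.~(\ref{db}) with the data should be viewed with this in mind. The ratio $\tau(\Lambda_b)/\tau(B_d)$ also involves the dimension-five terms and the matrix elements over $B_d$, which are not reconsidered here. An effect of about 3\% fits both the measured ratio $0.970\pm0.006$ and the prediction $0.956\pm0.013$ of Ref.~\cite{lpr26}, but the present analysis does not reduce the error of that prediction.

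In summary, the relations between the spectator effects in charmed and $b$ baryons are now known in the next-to-leading-log order, including the flavor-singlet part. The conclusion of Ref.~\cite{mv} that the singlet shift is much smaller than the splitting between $\Lambda_b$ and $\Xi_b^-$ survives. Its reason, however, is the compensation among the three terms of eq.~(\ref{sb}), each of which exceeds the leading-log estimate.

\end{document}
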